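# A direct proof of the uniqueness of relative equilibrium states over Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoo proved that, under a factor code from an irreducible shift of finite type, a Hölder potential has a unique relative equilibrium state over any Hölder equilibrium state. We prove this by counting weighted paths in a finite graph. The proof uses no class degree, no decomposition of the code and no joinings. Its one combinatorial lemma also proves Yoo's decomposition theorem directly from the definitions.

## 1. Results and previous work

Let $\pi:X\to Y$ be a factor code from a two-sided irreducible shift of finite type (SFT) onto a sofic shift, and let $\nu$ be an invariant probability measure on $Y$. A *lift* of $\nu$ is an invariant probability measure $\mu$ on $X$ with $\pi\mu=\nu$. A *relative equilibrium state* of $\phi\in C(X)$ over $\nu$ is a lift that maximizes
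$$F(\mu)=h(\mu)+\int\phi\,d\mu$$
among all lifts. We prove both main theorems of Yoo [Y].

**Theorem A.** *Let $\phi$ on $X$ and $\psi$ on $Y$ be Hölder continuous, and let $\nu$ be the equilibrium state of $\psi$. Then $\phi$ has exactly one relative equilibrium state over $\nu$, and it is ergodic.*

**Theorem B.** *There are an irreducible sofic shift $\widetilde Y$ and factor codes $\pi_1:X\to\widetilde Y$ and $\pi_2:\widetilde Y\to Y$ with $\pi=\pi_2\circ\pi_1$, such that $\pi_1$ has class degree one and $\pi_2$ is finite-to-one with degree equal to the class degree of $\pi$.*

Class degree is defined in Section 5. The case of Theorem A with $\phi=0$ and $\nu$ Markov answers a question of Boyle and Petersen [BP, Problem 3.16].

**The known proof.** Petersen, Quas and Shin [PQS] showed that, for $\phi=0$, there are finitely many ergodic maximizers over any ergodic $\nu$. The only proof of Theorem A that I know is Yoo's. It combines five ingredients:

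1. the theory of class degree and minimal transition blocks of Allahbakhshi and Quas [AQ], parts of which are reproved in [AHJ2];
2. the unique routing and mutual separation theorems of Allahbakhshi, Hong and Jung [AHJ1];
3. Theorem B, deduced from 1 and 2;
4. Tuncel's unique lifting theorem [T], applied to $\pi_2$;
5. the class degree bound of Allahbakhshi, Antonioli and Yoo [AAY], applied to $\pi_1$.

Most of the analytic work is in ingredient 5. Its proof takes a relatively independent joining, switches randomly between the two coordinates, and estimates the entropy of recovering the switches. The later transfer operator approach of [AHQ] takes Theorem B as an input.

**What is new.** Our proof of Theorem A uses none of these five ingredients. We give a finite path the weight
$$q(\text{path})=\nu(\text{its label})\times(\text{its Gibbs probability given its label and both endpoints}).$$
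The paths of any one length have bounded total weight. Because the endpoints are fixed, blocks can be resampled independently, and this shows that the typical paths of any maximizer carry weight bounded below. If there were two ergodic maximizers, joining their typical paths at many different places would produce unbounded total weight.

The proof also gives more. It applies to every ergodic, fully supported, supermultiplicative $\nu$, as in (3) below. One of its estimates shows that the maximizer is Bernoulli when $X$ is mixing (Section 6), a question left open in [Y].

**Borrowed ideas.** Lemma 1 is in the tradition of magic words [LM, §9.1] and words of minimal rank in automata theory. It replaces the structure theory of [AQ, AHJ1]. Block resampling goes back to Lanford and Ruelle [LR] and appears in relative form in [AQ]. Passing from an entropy bound to a lower bound on weight is a step in Bowen's uniqueness argument [B1]; see also [CT]. Pavlov [P] joins words typical for two measures at a variable place in the non-relative setting. The idea of defining $\pi_1$ by marking the occurrences of one word is Yoo's.

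The proofs of Theorems A and B use only textbook facts: graph presentations of shifts, basic properties of entropy, the ergodic theorem and ergodic decomposition, and the Gibbs property stated next.

## 2. Setting

Conjugacies preserve Hölder continuity, entropy and transition classes. We may therefore assume that $X$ is the set of bi-infinite edge paths in a finite strongly connected graph with vertex set $V$, and that $\pi$ reads labels on the edges [LM, Proposition 1.5.12 and Theorem 2.3.2]. The $Y$-words are then the labels of finite paths.

Let $\mathcal P_n$ be the set of paths with $n$ edges. A path or word $u$ defines a cylinder $[u]$ on the coordinates $[0,|u|)$. For $A\subseteq\mathcal P_n$, put $\mu(A)=\sum_{u\in A}\mu[u]$. We write $H_n(\mu)$ for the entropy of the $n$-block distribution of $\mu$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants that do not depend on the paths or words involved.

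**The potential.** Let $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$. For $u\in\mathcal P_n$ put $\Phi(u)=\exp\min_{[u]}S_n\phi$, with $\Phi=1$ on empty paths. Summing the variations of $\phi$ gives a constant $K$ such that
$$\log\Phi(u)\le S_n\phi\le\log\Phi(u)+K\quad\text{on }[u].\tag{1}$$
Consequently
$$\Phi(uu')\asymp\Phi(u)\Phi(u')\quad\text{whenever $uu'$ is a path.}\tag{2}$$

**The measure.** We need only the following properties of $\nu$, for some $\kappa>0$:
$$\nu\text{ is ergodic, and }\ \nu[vv']\ge\kappa\,\nu[v]\,\nu[v']>0\ \text{ for every $Y$-word }vv'.\tag{3}$$
For a fully supported Markov measure they are immediate.

In general they follow from a classical theorem. On an irreducible SFT, the equilibrium state $m$ of a Hölder function $f$ is ergodic and satisfies $m[x_{[0,n)}]\asymp e^{S_nf(x)-nP}$, where $P$ is the pressure. (See [B2, Chapter 1]; the irreducible case reduces to the mixing case by the cyclic decomposition.)

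To apply this, take a right-resolving presentation $\rho:R\to Y$ by a strongly connected graph [LM, §3.3]. Each $Y$-word has boundedly many preimages, so $\rho$ preserves the entropy of every invariant measure. Hence any lift $m$ of $\nu$ to $R$ is the equilibrium state of $\psi\circ\rho$, and $\nu=\rho m$ is ergodic. Summing over the preimages of a word, and using (1) for $\psi$, gives
$$\nu[y_{[0,n)}]\asymp e^{S_n\psi(y)-nP}\qquad(y\in Y).\tag{4}$$
This implies (3).

## 3. A combinatorial lemma

For $S\subseteq V$ and a word $s$, let $S\cdot s$ be the set of terminal vertices of paths that start in $S$ and have label $s$. This operation preserves inclusion, and $(S\cdot s)\cdot s'=S\cdot ss'$. We write $a\cdot s$ for $\{a\}\cdot s$.

**Lemma 1.** *There are a nonempty $Y$-word $w$ and pairwise disjoint nonempty subsets of $V$, called cells, with these properties.*

*(a) If $ws$ is a $Y$-word ending in $w$, then $J\mapsto J\cdot s$ permutes the cells.*

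*(b) If $v$ ends in $w$ and $a\in V$, then $a\cdot v$ is empty or a cell.*

*Proof.* Let $\mathcal L(v)=\{S\cdot v:S\subseteq V\}$. Choose a nonempty $Y$-word $w$ for which $\mathcal L=\mathcal L(w)$ has the fewest members. Define the cells to be the minimal nonempty members of $\mathcal L$. Note that $\mathcal L(v)\subseteq\mathcal L$ whenever $v$ ends in $w$.

(a) The map $S\mapsto S\cdot s$ sends $\mathcal L$ onto $\mathcal L(ws)\subseteq\mathcal L$. By the choice of $w$, it is a permutation of $\mathcal L$. It preserves inclusion, and so does its inverse, which is one of its powers. Hence it permutes the cells.

(b) Suppose $a\cdot v\neq\emptyset$. Take any cell $J$ and the label $r$ of any path from $J$ to $a$. Then $a\cdot v\subseteq J\cdot rv$. So $wrv$ is a $Y$-word, and $J\cdot rv$ is a cell by (a). Since $a\cdot v\in\mathcal L$, minimality gives $a\cdot v=J\cdot rv$.

Finally, suppose $a$ lies in cells $J$ and $J'$. By strong connectivity there is $v$ ending in $w$ with $a\cdot v\ne\emptyset$. Taking $r$ empty above gives $J\cdot v=a\cdot v=J'\cdot v$, so $J=J'$ by (a). ∎

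Fix this word $w$ and let $\ell=|w|$. Since no cell contains another, (b) gives:
$$\text{if }b\in a\cdot s\text{ and }b\cdot w\ne\emptyset,\quad\text{then }\ b\cdot w=a\cdot sw.\tag{5}$$
This is all that Theorem A needs from the lemma.

## 4. Proof of Theorem A

Call two paths *parallel*, written $u\parallel u'$, if they have the same label, the same initial vertex and the same terminal vertex. Define
$$Z(u)=\sum_{u'\parallel u}\Phi(u'),\qquad q(u)=\nu[\pi u]\,\frac{\Phi(u)}{Z(u)},\qquad q(A)=\sum_{u\in A}q(u).$$
A class of parallel paths with label $v$ has total weight $\nu[v]$, and each $v$ labels at most $|V|^2$ classes. Thus
$$q(\mathcal P_n)\le|V|^2\quad\text{for all }n.\tag{6}$$

**Lemma 2.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\mu$ is a relative equilibrium state, $n\ge1$, and $A\subseteq\mathcal P_n$ has $\mu(A)\ge\varepsilon$, then $q(A)\ge\delta$.*

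*Proof.* Draw $x$ from $\mu$ and cut it into blocks $U_j=x_{[jn,(j+1)n)}$, $j\in\mathbb Z$. Given $x$, replace each $U_j$ independently by a parallel path $U'_j$, chosen with probability $\Phi(U'_j)/Z(U_j)$. The new blocks form a point of $X$ with the same label as $x$. Its law $\lambda$ is $\sigma^n$-invariant, so $\mu'=\frac1n\sum_{i=0}^{n-1}\sigma^i\lambda$ is a lift of $\nu$. Since entropy is affine,
$$nF(\mu')=h(\lambda,\sigma^n)+\int S_n\phi\,d\lambda.\tag{7}$$

Put $U=U_0\cdots U_{k-1}$ and $U'=U'_0\cdots U'_{k-1}$. Their common label is a function of either one. Therefore
$$\begin{aligned}H(U')&=H_{kn}(\nu)+H(U'\mid\pi U)\\&\ge H_{kn}(\nu)+H(U'\mid U)\\&=H_{kn}(\nu)+k\,\mathbb E\big[\log Z(U_0)-\log\Phi(U'_0)\big].\end{aligned}$$
As $k\to\infty$, we have $H(U')/k\to h(\lambda,\sigma^n)$. Also $\int S_n\phi\,d\lambda\ge\mathbb E\log\Phi(U'_0)$ by (1). So the maximality of $\mu$ and (7) give
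$$nF(\mu)\ge nF(\mu')\ge nh(\nu)+\mathbb E\log Z(U_0).$$
We combine this with $\mathbb E\log\Phi(U_0)\ge n\int\phi\,d\mu-K$, which again comes from (1):
$$\begin{aligned}D_n:=\sum_{u\in\mathcal P_n}\mu[u]\log\frac{\mu[u]}{q(u)}&=-H_n(\mu)+H_n(\nu)-\mathbb E\log\Phi(U_0)+\mathbb E\log Z(U_0)\\&\le K+n\big(h(\mu)-h(\nu)\big)-\big(H_n(\mu)-H_n(\nu)\big).\end{aligned}\tag{8}$$
The difference $H_n(\mu)-H_n(\nu)$ is the conditional entropy of an $n$-block given its label. It is subadditive in $n$, so it is at least $n(h(\mu)-h(\nu))$. Hence $D_n\le K$.

Let $p=\mu(A)$. The log-sum inequality on $A$ and on its complement, together with (6), gives
$$K\ge p\log\frac{p}{q(A)}+(1-p)\log\frac{1-p}{|V|^2}\ge-p\log q(A)-\log(2|V|^2).$$
So we may take $\delta=(2|V|^2e^K)^{-1/\varepsilon}$. ∎

**Lemma 3.** *There is $c>0$ with the following property. If $utu'$ is a path, $\pi u$ ends in $w$, $\pi u'$ begins with $w$, and $|t|<|V|$, then*
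$$q(utu')\ge c\,q(u)\,q(u').$$

*Proof.* There are finitely many possible $t$. So $\Phi(utu')\asymp\Phi(u)\Phi(u')$ by (2), and $\nu[\pi(utu')]$ is at least a positive constant times $\nu[\pi u]\,\nu[\pi u']$ by (3). It remains to bound $Z(utu')$ above by a constant times $Z(u)Z(u')$.

Let $\alpha\beta\gamma\parallel utu'$, where $|\alpha|=|u|$ and $|\gamma|=|u'|$. Let $a$ be the common initial vertex.

- Let $b$ be the vertex of $\alpha$ that lies $\ell$ steps before its end. By (5), $b\cdot w=a\cdot\pi(u)$, and this set contains the terminal vertex of $u$. So we can change the last $\ell$ edges of $\alpha$ to obtain a path $\alpha^*\parallel u$.
- Let $e$ and $e'$ be the initial vertices of $\gamma$ and $u'$. Both lie in $a\cdot\pi(ut)$, so $e\cdot w=e'\cdot w$ by (5). So we can change the first $\ell$ edges of $\gamma$ to obtain a path $\gamma^*\parallel u'$.

The map $\alpha\beta\gamma\mapsto(\alpha^*,\gamma^*)$ changes or deletes only the edges in one fixed window of length less than $2\ell+|V|$. It is therefore boundedly many-to-one, and $\Phi(\alpha\beta\gamma)\asymp\Phi(\alpha^*)\Phi(\gamma^*)$ by (2). Summing over $\alpha\beta\gamma$ gives the bound. ∎

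**Proof of Theorem A.** The lifts of $\nu$ form a nonempty compact set on which $F$ is upper semicontinuous, so a maximizer exists. Since $\nu$ is ergodic, almost every ergodic component of a maximizer is a lift. Since $F$ is the average of its values on the components, almost every component is also a maximizer. It therefore suffices to rule out two distinct ergodic maximizers $\mu_1$ and $\mu_2$.

Suppose they exist. Choose a path $z$ and a number $\theta$ with $\mu_1[z]>\theta>\mu_2[z]$. Call a path $u$ *heavy* if $z$ occurs in it more than $\theta|u|$ times, and *light* otherwise. For $n\ge M\ge\ell$, define

- $A_n$: the paths in $\mathcal P_n$ whose label ends in $w$ and whose suffixes of length at least $M$ are all heavy;
- $B_n$: the paths in $\mathcal P_n$ whose label begins with $w$ and whose prefixes of length at least $M$ are all light.

By the ergodic theorem, $\mu_1$-almost surely $x_{[-j,0)}$ is heavy for all large $j$, and $\mu_2$-almost surely $x_{[0,j)}$ is light for all large $j$. So we can fix $M$ such that $\mu_1(A_n)$ and $\mu_2(B_n)$ are at least $\nu[w]/2>0$ for every $n\ge M$. Lemma 2 gives $\delta>0$ with
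$$q(A_n)\ge\delta,\qquad q(B_n)\ge\delta\qquad(n\ge M).$$

Let $L=M+|V|$ and $N\ge2$. For each $1\le k<N$, each $u\in A_{kL}$ and each $u'\in B_{(N-k)L}$, choose a connecting path $t$ with $|t|<|V|$ and form $utu'$.

These paths are all different. Indeed, suppose $utu'=\bar u\bar t\bar u'$, with indices $k\le\bar k$. If $k<\bar k$, the segment from the end of $t$ to the end of $\bar u$ has length at least $M$. It is a suffix of $\bar u$ and a prefix of $u'$, so it is both heavy and light, which is impossible. Thus $k=\bar k$, and then $u=\bar u$ and $u'=\bar u'$.

The lengths of these paths lie in $[NL,NL+|V|)$. By (6) and Lemma 3,
$$|V|^3\ \ge\ c\sum_{k=1}^{N-1}q(A_{kL})\,q(B_{(N-k)L})\ \ge\ c\,\delta^2(N-1).$$
This is false for large $N$. ∎

## 5. Proof of Theorem B

This section uses only Lemma 1 and the following definitions [AQ, LM].

For $x,x'\in\pi^{-1}(y)$, write $x\to x'$ if, for every $n$, some $x''\in\pi^{-1}(y)$ agrees with $x$ on $(-\infty,n]$ and with $x'$ at all large coordinates. The *transition classes* over $y$ are the classes of the relation "$x\to x'$ and $x'\to x$". The *class degree* $c_\pi$ is the least number of transition classes over a point of $Y$. A finite-to-one code has *degree* $d$ if every doubly transitive point has exactly $d$ preimages.

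Let $d$ be the number of cells. Write $x(i)$ for the initial vertex of the edge $x_i$.

**Step 1: the two codes.** Call $i$ a *marker* of $y\in Y$ if $y_{[i-\ell,i)}=w$. For $x\in\pi^{-1}(y)$, put $J_i(x)=x(i-\ell)\cdot w$ if $i$ is a marker, and $J_i(x)=*$ otherwise. At a marker, $J_i(x)$ is the unique cell containing $x(i)$. Define
$$\pi_1(x)=\big(\pi(x)_i,\,J_i(x)\big)_{i\in\mathbb Z}.$$
This is a sliding block code, so $\widetilde Y=\pi_1(X)$ is an irreducible sofic shift. Let $\pi_2$ be the projection to the first coordinate. Then $\pi=\pi_2\circ\pi_1$.

If $i<j$ are markers, then $y_{[i,j)}$ permutes the cells by Lemma 1(a). It sends $J_i(x)$ to a cell containing $x(j)$, which must be $J_j(x)$. Hence:

> (∗) Two points of $\pi^{-1}(y)$ with the same cell at one marker have the same image under $\pi_1$.

It follows that $|\pi_2^{-1}(y)|\le d$ for every $y$. (A point with no marker has exactly one preimage.)

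**Step 2: the fibres of $\pi_1$.** Suppose $y$ has arbitrarily large markers, as every doubly transitive point does. Let $x,x'\in\pi^{-1}(y)$.

If $x\to x'$, some $x''\in\pi^{-1}(y)$ shares a vertex with $x$ at one marker and with $x'$ at another. By (∗), $\pi_1x=\pi_1x'$.

Conversely, suppose $\pi_1x=\pi_1x'$. At any marker $i$ we have $x'(i)\in x(i-\ell)\cdot w$. So some $x''\in\pi^{-1}(y)$ follows $x$ until time $i-\ell$ and follows $x'$ from time $i$ on. By (∗), $\pi_1x''=\pi_1x'$. Since $i$ can be arbitrarily large, $x\to x'$ holds both for $\pi$ and for $\pi_1$.

Thus $\pi_1$ has a single transition class over each point of $\pi_2^{-1}(y)$, so its class degree is one. Moreover, $\pi$ has exactly $|\pi_2^{-1}(y)|$ transition classes over $y$, so
$$c_\pi\le|\pi_2^{-1}(y)|\le d.\tag{9}$$

**Step 3: $c_\pi\ge d$.** Let $y\in Y$ be arbitrary. For each $m$, choose a $Y$-word $ws$ ending in $w$ such that $s$ contains $y_{[-m,m]}$. For each cell $J$, Lemma 1(a) provides a path labelled $s$ that starts in $J$. Extend it to a point $x^{J,m}\in X$, indexed so that a fixed occurrence of $y_{[-m,m]}$ in $s$ sits at $[-m,m]$.

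For $J\ne J'$, the cells $J\cdot s$ and $J'\cdot s$ are disjoint. Hence, for $-m\le i<j\le m$, no path labelled $y_{[i,j)}$ leads from $x^{J,m}(i)$ to $x^{J',m}(j)$.

Along a subsequence of $m$, each $x^{J,m}$ converges to a point $x^J\in\pi^{-1}(y)$. The limits have the same property for all $i<j$, so they lie in $d$ different transition classes. Thus $c_\pi\ge d$.

By (9), every doubly transitive point has exactly $c_\pi$ preimages under $\pi_2$. ∎

## 6. A by-product

This section is not needed for Theorems A and B.

**Corollary.** *If $X$ is mixing, the measure $\mu$ of Theorem A is weak Bernoulli. Hence, by [FO], it is isomorphic to a Bernoulli shift.*

*Proof.* For each $k$, the system $(X,\sigma^k)$ is an irreducible SFT. Averaging as in (7) shows that, for $\sigma^k$, the measure $\nu$ is the equilibrium state of $S_k\psi$ and $\mu$ is a relative equilibrium state of $S_k\phi$. By Theorem A, $\mu$ is ergodic for every $\sigma^k$.

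By (6), $D_n\ge-\log|V|^2$. By (4), $H_n(\nu)-nh(\nu)$ is bounded. So (8) shows that $H_n(\mu)-nh(\mu)$ is bounded. The mutual information $I=\sup_n\big(2H_n(\mu)-H_{2n}(\mu)\big)$ between the past $x^-=x_{(-\infty,0)}$ and the future $x^+=x_{[0,\infty)}$ is therefore finite. In particular, $\mu$ has a density $f$ with respect to the product $\mu^-\times\mu^+$ of their laws.

The past and future tail $\sigma$-algebras coincide modulo null sets, since both equal the Pinsker algebra. Every finite partition in this algebra thus has entropy at most $I$, so the algebra has an atom. Some power of $\sigma$ fixes that atom, so it has full measure and the tail is trivial.

By reverse martingale convergence, $\mathbb E_{\mu^+}[f(x^-,\cdot)\mid x_{[n,\infty)}]\to1$ in $L^1(\mu^-\times\mu^+)$. This is the weak Bernoulli property. ∎
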